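\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\CUE}{\mathrm{CUE}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Random matrix laws for open quantum cat maps]{Transmission eigenvalues and proper delay times of quantum cat maps: random matrix laws beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the leading order random matrix laws of quantum transport for a deterministic chaotic system, the quantum cat map with ideal leads. When the dwell time is much longer than the Ehrenfest time, the transmission eigenvalues follow the limiting Jacobi law and the proper delay times follow the inverse Mar\v{c}enko-Pastur law. We also determine the whole crossover to classical transport, for these densities and for the correlation functions of the scattering matrix at any number of energies. The results hold at every energy and involve no averaging. They are valid for dwell times up to $(\log N)^{3/2-\epsilon}$, along a set of dimensions $N$ of density one. Some dimensions must be excluded.
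\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The statistical theory of quantum dots rests on a hypothesis: if the classical motion in a cavity is chaotic, then its scattering matrix behaves like a sample from one of Dyson's circular ensembles~\cite{BS90,BM94,JPB94}. The consequences of this hypothesis are known in great detail. Mezzadri and Simm~\cite{MS11} obtained the moments of the transmission eigenvalues and of the proper delay times in all three symmetry classes, and matched their asymptotics with semiclassical sums~\cite{BHN08,BK10}. Those sums run over selected families of trajectories. For the transmission moments, their agreement with Random Matrix Theory (RMT) is a combinatorial theorem~\cite{BK13}. The omitted terms are not estimated, however, so this does not prove the hypothesis for any given dynamics.

Two time scales are involved. One is the dwell time $\tau$. The other is the Ehrenfest time $E$, after which wave packets no longer follow classical orbits. RMT is expected to apply when $\tau\gg E$, and a proof must therefore control the evolution over many Ehrenfest times. For $\tau$ comparable with $E$, Agam \textit{et al}~\cite{AAL00} predicted that shot noise is reduced by the factor $e^{-E/\tau}$. Silvestrov \textit{et al}~\cite{SGB03} proposed that this fraction of the channels obeys RMT while the rest are classical. Semiclassical arguments for this picture were given in~\cite{WJ05,BR06}, and for moments of all orders by Waltner \textit{et al}~\cite{WKR11}.

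The closest rigorous work in the literature is by Nonnenmacher and Zworski~\cite{NZ07}. They computed the conductance and shot noise of a Walsh-quantized baker's map with fixed openings. In that model almost all channels are classical, and the noise per nonclassical channel is $11/80$, whereas RMT gives $1/8$.

Here we prove both the random matrix laws and the crossover for quantized hyperbolic automorphisms of the torus. The limiting formulae are those predicted in the works above; what is new is their derivation from the dynamics. The closed maps have highly non-generic spectral statistics~\cite{Kea91}, so the results cannot be deduced from universality of their spectra.

\subsection{The Open Cat Map}
Write $e(x)=e^{2\pi ix}$. For $v=(v',v'')\in\Z^2$, the phase space translation by $v/N$ acts on $\ell^2(\Z/N\Z)$ by
\[
(W(v)\psi)(x)=e\Bigl(\frac{v''x}{N}-\frac{v'v''}{2N}\Bigr)\psi(x-v').
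\]
We have $\tr W(v)=0$ unless $v\equiv0\pmod N$, and
\begin{equation}\label{weyl}
W(v)W(w)=e\Bigl(\frac{\omega(v,w)}{2N}\Bigr)W(v+w),\qquad \omega(v,w)=v''w'-v'w''.
\end{equation}
Fix $A\in\mathrm{SL}(2,\Z)$ with $|\tr A|>2$ and with $A_{11}A_{12}$ and $A_{21}A_{22}$ even. The \textit{quantum cat map}~\cite{HB80,KR01} is the unitary matrix $U$, unique up to a phase, such that
\begin{equation}\label{egorov}
UW(v)U^{-1}=W(Av).
\end{equation}
Let $e^\lambda$ be the spectral radius of $A$. Put $v_t=A^t(0,1)^{\mathrm T}$ and let $b_t$ be the first coordinate of $v_t$. Any two of the $v_t$ are linearly independent, and
\[
\omega(v_s,v_t)=b_{t-s},\qquad b_{-t}=-b_t,\qquad |b_t|\asymp e^{\lambda|t|}\quad(t\ne0).
\]

The leads are two disjoint blocks of $n_1\le n_2$ consecutive sites of $\Z/N\Z$, with coordinate projections $P_1,P_2$. We set
\[
P=P_1+P_2,\qquad n=n_1+n_2,\qquad \tau=N/n,\qquad E=\lfloor\lambda^{-1}\log N\rfloor .
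\]
The scattering matrix~\cite{FS00,TTSB03} acts on the range of $P$ by
\begin{equation}\label{Sdef}
S(z)=\sum_{t\ge1}z^t\,PU\bigl((1-P)U\bigr)^{t-1}P,\qquad |z|<1.
\end{equation}
It is a rational function without poles in the closed unit disc. It is unitary at $z=e^{i\theta}$, where $\theta\in\R$ is the quasi-energy.

\subsection{The Transmission Eigenvalues}
The transmission matrix is $\mathsf t=P_2SP_1$. The eigenvalues $T_1,\dotsc,T_{n_1}$ of $\mathsf t^\dagger\mathsf t$ determine the conductance $\sum T_j$ and the Fano factor $\sum T_j(1-T_j)/\sum T_j$. Suppose that $S$ is drawn from the Circular Unitary Ensemble (CUE), that $n\to\infty$ and that $n_1n_2/n^2\to\xi$. Then~\cite{Nov07,MS11}
\begin{equation}\label{catalan}
\frac1n\bigl\langle\tr(\mathsf t^\dagger\mathsf t)^k\bigr\rangle\longrightarrow
\mathcal T_k(\xi):=\sum_{j=0}^{k-1}\binom{k-1}{j}\frac{(-1)^j}{j+1}\binom{2j}{j}\xi^{j+1}.
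\end{equation}
We denote the corresponding limit law of the $T_j$ by $\mu_{\mathrm J}$. For equal leads it is the arcsine law on $[0,1]$.

\subsection{The Wigner-Smith Matrix}
The proper delay times $\tau_1,\dotsc,\tau_n$ are the eigenvalues of $Q=-iS^\dagger\,\partial S/\partial\theta$. In RMT their inverses form a Laguerre ensemble~\cite{BFB97}, and the limit law of the ratios $\tau_j/\tau$ is
\[
\mu_{\mathrm L}(dx)=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x^2}\,dx,\qquad x_-\le x\le x_+,\quad x_\pm=3\pm2\sqrt2 .
\]
Its moments are the Schr\"oder numbers $1,2,6,22,\dotsc$.

We state the results in \S\ref{se:results}. In \S\ref{se:model} we solve a model in which the leads commute with their images up to time $E$ and are free from them afterwards. In \S\ref{se:cat} we compare the cat map with this model at complex energies, and in \S\ref{se:real} we pass to real energies. The appendices contain the arithmetic estimates and a random matrix computation.

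\section{Statement of Results}\label{se:results}
\subsection{The Dimensions}
Fix $1<\gamma<3/2$ and write $\ell=\log N$. For real $x$, let $\|x\|$ be its distance from $\Z$. We call $N$ \textit{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] Let $k\le\log\ell$, and let $m_j,s_j$ be integers with $|m_j|\le\ell^{\log\ell}$ and $|s_j|\le\ell^\gamma$. If $\sum_{j=1}^km_jv_{s_j}$ vanishes modulo $N$, then it vanishes in $\Z^2$.
\item[(G2)] If $d,t$ are integers with $1\le d\le\ell^{1/8}$, $1\le t\le\ell^\gamma$ and $|b_t|\ge N$, then $\|db_t/N\|\ge\ell^{-7/4}$.
\end{itemize}

\begin{proposition}\label{pr:good}
The good integers have density one. The good primes have relative density one among the primes.
\end{proposition}

Throughout the paper $N\to\infty$ along any sequence of good integers, and for some $\gamma_0<\gamma$
\begin{equation}\label{regime}
\tau\to\infty,\qquad \tau\le\ell^{\gamma_0},\qquad \frac{E}{\tau}\to\alpha\in[0,\infty],\qquad \frac{n_a}{n}\to\nu_a\in(0,1).
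\end{equation}
Every value of $\alpha$ can occur; the random matrix regime is $\alpha=0$. The positions of the leads and the quasi-energy $\theta$ may depend on $N$ arbitrarily, so all the limits below are uniform in these parameters.

\subsection{The Transmission Eigenvalues and the Proper Delay Times}

\begin{theorem}\label{th:trans}
Let $\xi=\nu_1\nu_2$. For every $k\ge1$,
\[
\frac1n\tr(\mathsf t^\dagger\mathsf t)^k\longrightarrow(1-e^{-\alpha})\,\xi+e^{-\alpha}\,\mathcal T_k(\xi).
\]
Equivalently, the empirical distribution of the transmission eigenvalues converges weakly to $(1-e^{-\alpha})(\nu_1\delta_0+\nu_2\delta_1)+e^{-\alpha}\mu_{\mathrm J}$.
\end{theorem}

In particular, for equal leads the Fano factor tends to $\frac14e^{-\alpha}$, as predicted in~\cite{AAL00}.

\begin{theorem}\label{th:delay}
For every bounded continuous function $f$,
\[
\frac1n\sum_{j=1}^nf\Bigl(\frac{\tau_j}{\tau}\Bigr)\longrightarrow
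\int_0^\alpha f(x)e^{-x}\,dx+e^{-\alpha}\int f(\alpha+x)\,\mu_{\mathrm L}(dx).
\]
The last term is omitted if $\alpha=\infty$.
\end{theorem}

Thus, when $\alpha=0$, both distributions converge to those of RMT.

\subsection{The Correlation Functions}
Fix real numbers $x_j,y_j$ and lead labels $a_j,a_j'\in\{1,2\}$, for $j=1,\dotsc,k$. Define
\begin{equation}\label{corr}
\mathcal C=\frac1n\tr\prod_{j=1}^k\Bigl[S(w_j)^\dagger P_{a_j}S(z_j)P_{a'_j}\Bigr],\qquad
w_j=e^{i(\theta+x_j/\tau)},\quad z_j=e^{i(\theta+y_j/\tau)}.
\end{equation}
To define its leading order random matrix value, multiply $N,n_1,n_2$ by an integer $h$ and replace $U$ with a Haar unitary matrix. Let $\mathcal C_{\CUE}$ be the limit of $\langle\mathcal C\rangle$ as $h\to\infty$; its existence is shown in \S\ref{se:real}. Put $\Omega=\sum_j(y_j-x_j)$. Put $\Delta=n_an_{a'}/n^2$ if all the $a_j$ equal $a$ and all the $a'_j$ equal $a'$, and $\Delta=0$ otherwise.

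\begin{theorem}\label{th:corr}
We have
\[
\mathcal C=\Delta\,\frac{1-e^{-\alpha(1-i\Omega)}}{1-i\Omega}+e^{-\alpha(1-i\Omega)}\,\mathcal C_{\CUE}+o(1),
\]
where the exponentials are zero if $\alpha=\infty$.
\end{theorem}

For two alternating energies, and after summing over the labels, this is the formula of Waltner \textit{et al}~\cite[(4)--(6)]{WKR11}. They also deduced from it the law in theorem~\ref{th:delay}.

\begin{remark}
Some dimensions must be excluded. There are infinitely many $N$ for which $U^k$ is scalar for some $k=O(\log N)$~\cite{FNdB03}. Then $U$ has at most $k$ distinct eigenvalues. By~\eqref{cayley} below, $S(z)$ can have the eigenvalue $1$ only if $z^{-1}$ is one of them. Hence the winding number $\frac1{2\pi}\int_0^{2\pi}\tr Q\,d\theta$ of $\det S$ is at most $kn$. If $\alpha=0$, the mean delay time is therefore $o(\tau)$ at some $\theta$, and the conclusion of theorem~\ref{th:delay} fails.
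\end{remark}

\begin{remark}
The results concern the leading order in $n$, and the proofs use the linearity of the map. They do not reach weak localization or conductance fluctuations. Theorem~\ref{th:delay} allows $o(n)$ very long delay times, so it gives convergence of truncated moments only. The exponent $3/2$ comes from Vinogradov's estimates, which underlie the proof of proposition~\ref{pr:good}.
\end{remark}

\section{A Model with a Sharp Ehrenfest Time}\label{se:model}
By a \textit{system} we mean a von Neumann algebra with a normal tracial state $\varphi$ and two unitaries $g,u$. We identify the unit circle with $\R/\Z$, so that $f(g)$ is defined for bounded measurable functions on $\R/\Z$. Let $I_a$ be the union of the intervals $[x/N,(x+1)/N)$ over the sites $x$ of lead $a$. Set
\[
p^a=1_{I_a}(g),\qquad p=p^1+p^2,\qquad q=1-p,\qquad g_t=u^tgu^{-t},
\]
and define $p^a_t,p_t,q_t$ by the same conjugation. The cat map is the system
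\[
g=W(v_0),\qquad u=U,\qquad \varphi_{\cat}=N^{-1}\tr .
\]

In any system we define $S(z)$, for $|z|<1$, by~\eqref{Sdef}. We define $\mathcal C$, for $|w_j|,|z_j|<1$, by~\eqref{corr} with $\tau\varphi$ in place of $n^{-1}\tr$. Decomposing $pu^tp$ according to the successive returns to $p$ gives $\sum_{t\ge0}z^tpu^tp=(1-S(z))^{-1}$ on the range of $p$. Hence
\begin{equation}\label{cayley}
S(z)=1-2\bigl(1+K(z)\bigr)^{-1},\qquad K(z)=p\,\kappa(zu)\,p,\qquad \kappa(\zeta)=\frac{1+\zeta}{1-\zeta}.
\end{equation}
Note that $\re K(z)\ge0$.

Our model is the von Neumann algebra of the group
\[
\Gamma_E=\langle\, g,u\mid g\text{ commutes with }g_1,\dotsc,g_E\,\rangle,
\]
with its canonical trace $\varphi_E$. We have $\Gamma_E=G\rtimes\Z$, where $G$ has generators $g_t$, $t\in\Z$, and relations $g_sg_t=g_tg_s$ for $|s-t|\le E$. Any $E+1$ consecutive $g_t$ are independent and uniformly distributed on the circle. Such mixtures of classical and free independence were studied in~\cite{Mlo04,SW16}. The group $\Gamma_0$ is free on $g$ and $u$.

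Let $\mathcal A_J$ be the unital algebra generated by the $p_t^a$ with $t\in J$. For $c\in\Z$ put $\Pi_c=q_{c+1}\dotsm q_{c+E}$, so that $\varphi_E(\Pi_c)=(1-1/\tau)^E$.

\begin{lemma}\label{le:free}
The algebras $\Pi_c\mathcal A_{(-\infty,c+E]}\Pi_c$ and $\Pi_c\mathcal A_{[c+1,\infty)}\Pi_c$ are free with respect to $\varphi_E/\varphi_E(\Pi_c)$.
\end{lemma}
\begin{proof}
Let $G_-$, $G_+$ and $H$ be generated by the $g_t$ with $t\le c+E$, with $t\ge c+1$, and with $t\in J=[c+1,c+E]$, respectively. The presentation shows that $G=G_-*_HG_+$. Let $\mathbb E$ be the conditional expectation onto the von Neumann algebra of $H$. An alternating product of elements of the algebras of $G_-$ and $G_+$ then has trace zero if $\mathbb E$ annihilates every factor.

We claim that $\mathbb E$ maps $\mathcal A_\Z$ into $\mathcal A_J$. By merging and centring factors, we see that $\mathcal A_\Z$ is spanned by $1$ and by products $f_1(g_{t_1})\dotsm f_k(g_{t_k})$ with two properties. Each factor is a centred element of $\mathcal A_{\{t_j\}}$, and any two equal times are separated by a time at distance greater than $E$ from them. The Fourier expansion of such a product consists of reduced words involving all the $g_{t_j}$. By the normal form theorem for graph products~\cite{Gre90}, these words lie in $H$ only if all the $t_j$ lie in $J$. So the product either belongs to $\mathcal A_J$ or is annihilated by $\mathbb E$, as claimed.

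The projection $\Pi_c$ is minimal in $\mathcal A_J$. Thus, for $X\in\Pi_c\mathcal A_\Z\Pi_c$, the element $\mathbb EX$ is a multiple of $\Pi_c$, and it vanishes when $\varphi_E(X)=0$. Freeness follows.
\end{proof}

We introduce the following projections, which we call \textit{letters of index $c$}:
\[
\mathsf o^a_c=p^a_c\,\Pi_c,\qquad \mathsf m_c=q_c\dotsm q_{c+E},\qquad \mathsf i^a_c=\Pi_{c-1}\,p^a_{c+E}.
\]
They label a graph on $\Z$: the letter $\mathsf m_c$ joins $c-1$ to $c$, while $\mathsf o_c^a$ is a loop at $c$ and $\mathsf i_c^a$ is a loop at $c-1$. Every letter incident to the vertex $c$ is a subprojection of $\Pi_c$. A \textit{closed walk} is the product of the letters along a nonempty closed path.

\begin{lemma}\label{le:walk}
For a given closed walk $X$, the number $(1-1/\tau)^{-E}\varphi_E(X)$ does not depend on $E\ge0$.
\end{lemma}
\begin{proof}
We use induction on the number of distinct indices. Suppose first that there is only one index $c$. If $E\ge1$, distinct letters of index $c$ are orthogonal. If $E=0$, the only exception is $\mathsf o^a_c=\mathsf i^a_c$; but a walk containing both of these also contains $\mathsf m_c$, and so it vanishes. In either case $X=0$ unless a single letter is repeated. The normalized trace is then $n_a/N$ or $1-1/\tau$.

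Otherwise, let $c$ be the smallest index. The path can switch between letters of index $c$ and letters of larger index only at the vertex $c$. After a cyclic rotation, $X=X_1Y_1\dotsm X_kY_k$, where the factors are closed walks based at $c$, the $X_j$ have index $c$, and the $Y_j$ have larger indices. By lemma~\ref{le:free}, the normalized trace of $X$ is a universal polynomial in the normalized traces of products of the $X_j$ and of products of the $Y_j$. These are closed walks with fewer indices.
\end{proof}

\begin{proposition}\label{pr:model}
Let $\mathcal C_E$ be the value of $\mathcal C$ in the model, and let $\zeta=\prod_j\bar w_jz_j$. Then
\begin{equation}\label{exact}
\mathcal C_E=\frac{\Delta}{\tau}\sum_{t=1}^E\Bigl(1-\frac1\tau\Bigr)^{t-1}\zeta^t+\Bigl(1-\frac1\tau\Bigr)^E\zeta^E\,\mathcal C_0 .
\end{equation}
\end{proposition}
\begin{proof}
We have $S(z)=\sum_{t\ge1}z^t\sigma_t$, where $\sigma_t=p_0q_1\dotsm q_{t-1}p_tu^t$. For $1\le t\le E$ let
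\[
f_t=p_0q_1\dotsm q_{t-1}p_t,\qquad f'_t=p_{-t}q_{1-t}\dotsm q_{-1}p_0,
\]
and let $f_\infty=p_0q_1\dotsm q_E$ and $f'_\infty=q_{-E}\dotsm q_{-1}p_0$. Each of the two families consists of mutually orthogonal projections that commute with $p^1$ and $p^2$. Moreover, $\sigma_t=f_t\sigma_tf'_t$ for $t\le E$, and $\sigma_t=f_\infty\sigma_tf'_\infty$ for $t>E$. When we expand $\mathcal C_E$, a term therefore survives only if its $2k$ times all equal the same $t\le E$, or all exceed $E$.

In the first case $\sigma_t^\dagger p^a\sigma_t=p^a_{-t}f'_t$. Independence of $g_{-t},\dotsc,g_0$ gives the sum in~\eqref{exact}.

In the second case we use the identity
\[
p^a\sigma_{t+E}\,p^{a'}=\mathsf o^a_0\,\mathsf m_1\dotsm\mathsf m_{t-1}\,\mathsf i^{a'}_t\,u^t\,u^E,\qquad t\ge1.
\]
Under the trace these operators alternate with their adjoints, so the factors $u^E$ cancel. Moving the remaining powers of $u$ to the right shifts the indices by amounts independent of $E$. If the total power is nonzero, the trace vanishes for every $E$. If it is zero, we obtain a closed walk, and lemma~\ref{le:walk} gives the factor $(1-1/\tau)^E$. The shift of all the times by $E$ gives the factor $\zeta^E$.
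\end{proof}

\section{Moments of the Cat Map}\label{se:cat}
By~\eqref{weyl}, the operators $g_s$ and $g_t$ of the cat map commute up to the phase $e(b_{t-s}/N)$. This phase is negligible before the Ehrenfest time. We shall show that afterwards it cancels the crossing terms in the moments. The mechanism is related to Speicher's central limit theorem for random commutation signs~\cite{Spe92}. Links between freeness and quantized chaotic dynamics were explored in~\cite{BF98,PA07}, and the reduction of traces to congruences is familiar from~\cite{KR01}.

\subsection{Smooth Leads}
Fix $\eta>0$. A \textit{filter} is a series $F(u)=\sum_{t\in\Z}F_tu^t$ with $|F_t|\le2e^{-\eta|t|/\tau}$. Examples are $1$, $\kappa(zu)$ and $\kappa(zu)^\dagger$, where $|z|=1-\eta/\tau$. A \textit{bump} is a function on $\R/\Z$ of the form
\[
\chi(x)=\sum_{j\in\Z}\chi^0\bigl(\tau(x-x_0+j)\bigr),\qquad\text{so that}\quad \hat\chi(m)=\tau^{-1}e(-mx_0)\,\hat\chi^0(m/\tau).
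\]
The profile $\chi^0\in C_c^\infty(\R)$ is fixed, while $x_0$ and the $F_t$ may depend on $N$. We write $O(\tau^{-\infty})$ for a quantity that is $O(\tau^{-B})$ for every $B$.

\begin{lemma}\label{le:trace}
For $v\in\Z^2$ and $0<|s|\le\ell^\gamma$ we have $\varphi_{\cat}(W(v)U^s)=O(\tau^{-\infty})$, uniformly in $v$ and $s$.
\end{lemma}
\begin{proof}
Conjugation by $W(mv_0)$ shows that $|\tr(W(v)U^s)|$ is unchanged when $v$ is replaced with $v+m(v_0-v_s)$. By (G1), these vectors are distinct modulo $N$ for $0\le m<R=\lfloor\ell^{\log\ell}\rfloor$. The corresponding translations are orthonormal with respect to $\varphi_{\cat}$. Bessel's inequality gives $R\,|\varphi_{\cat}(W(v)U^s)|^2\le1$.
\end{proof}

\begin{proposition}\label{pr:smooth}
Let $X=\chi_1(g)F_1(u)\dotsm\chi_k(g)F_k(u)$, where the $\chi_j$ are bumps and the $F_j$ are filters. Then
\[
\tau\varphi_{\cat}(X)-\tau\varphi_E(X)\to0,\qquad \limsup|\tau\varphi_E(X)|\le(Ck)^k.
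\]
The constant $C$ depends only on $\eta$ and on a common bound for the suprema of the $|\chi_j^0|$ and the diameters of their supports.
\end{proposition}
\begin{proof}
\textit{Step 1: expansion.} We discard the coefficients of the filters with $|t|>\tau\log^2\tau$, at a cost $O(\tau^{-\infty})$. Then $X$ is a linear combination of the operators
\begin{equation}\label{term}
\chi_1(g_{s_1})\dotsm\chi_k(g_{s_k})\,u^{s_{k+1}},\qquad s_1=0,\quad |s_i-s_j|\le k\tau\log^2\tau\le\ell^\gamma .
\end{equation}
The coefficients are bounded by the \textit{weights} $\prod_j2e^{-\eta|s_{j+1}-s_j|/\tau}$, whose sum is $O(\tau^k)$. If $s_{k+1}\ne0$, the trace of~\eqref{term} vanishes in the model. For the cat map it is $O(\tau^{-\infty})$, by lemma~\ref{le:trace} and the bound $\sum_m|\hat\chi_j(m)|=O(1)$. From now on $s_{k+1}=0$, and we denote the two traces of~\eqref{term} by $J_E(s)$ and $J_{\cat}(s)$.

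Put $L=10\lambda^{-1}\log\tau$. The \textit{blocks} of $s$ are the classes of indices $j\le k$ with equal times $s_j$. The \textit{clusters} are the classes of the equivalence relation generated by $|s_i-s_j|\le L$. We call $s$ \textit{exceptional} if some nonzero $|s_i-s_j|$ lies in $[1,L]\cup[E-L,E+L]$. The total weight is
\begin{itemize}
\item[(a)] at most $(Ck)^k\tau^{r-1}$ for the tuples with $r$ blocks;
\item[(b)] $O(L\tau^{r-2})$ for the exceptional tuples with $r$ blocks;
\item[(c)] $O(L^k\tau^{c-1})$ for the tuples with $c$ clusters.
\end{itemize}
To see this, fix one of the at most $k^k$ partitions and choose $s_2,s_3,\dotsc$ in turn. The sum over a time that opens a new class costs at most $C\tau$. Any other time is determined in (a) and (b), and has $O(L)$ choices in (c). In (b), one of the new times has only $O(L)$ choices.

For $m\in\Z^k$ put
\[
\Theta(m)=\prod_j\hat\chi_j(m_j),\qquad \Lambda(m)=\prod_j\tau^{-1}(1+|m_j|/\tau)^{-2}.
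\]
Then $\Theta=O(\Lambda)$. Solving for $r$ of the variables in terms of the others shows that
\begin{equation}\label{rank}
\sum_{m\in V\cap\Z^k}\Lambda(m)=O(\tau^{-r})\quad\text{uniformly over subspaces }V\subset\R^k\text{ of codimension }r.
\end{equation}
Let $s$ have $r$ blocks, and let $Z$ be the lattice of those $m$ whose sum over each block is zero. Define
\[
I(s)=\sum_{m\in Z}\Theta(m)=\prod_{\text{blocks }B}\ \int_0^1\prod_{j\in B}\chi_j(x)\,dx,\qquad\text{so that}\quad |I(s)|\le C^k\tau^{-r}.
\]
Two blocks $B,B'$ \textit{cross} if there are $i_1<j_1<i_2<j_2$ with $i_1,i_2$ in one of them and $j_1,j_2$ in the other. We call $s$ \textit{admissible} if the times of any two crossing blocks differ by at most $E$.

\textit{Step 2: the model.} The trace $J_E(s)$ is the sum of $\Theta(m)$ over those $m$ for which $g_{s_1}^{m_1}\dotsm g_{s_k}^{m_k}=1$ in $G$. All such $m$ lie in $Z$.

Suppose that $s$ is admissible and $m\in Z$. Delete the blocks of size one, whose exponents vanish. If any indices remain, choose $i<j$ in a common block with $j-i$ minimal. Every index between them belongs to a block that crosses this one, so the corresponding generator commutes with $g_{s_i}$. We may therefore merge the factors $i$ and $j$, which creates no new crossing. By induction the word is trivial. Hence $J_E(s)=I(s)$.

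Suppose that $s$ is not admissible. Take two crossing blocks whose generators do not commute, and send all the other generators to $1$. This is a homomorphism onto a free group of rank two. The image of our word is reduced, hence nontrivial, unless the sum of the $m_j$ over a nonempty proper subset of one of the two blocks vanishes. By~\eqref{rank}, $J_E(s)=O(\tau^{-r-1})$.

Together with (a), this proves the bound on $\tau\varphi_E(X)$. By (b), the exceptional tuples contribute $O(L/\tau)$ to it.

\textit{Step 3: classical correlations.} For the cat map we may restrict to $|m_j|\le\tau^2$, at a cost $O(\tau^{-\infty})$. By~\eqref{weyl}, \eqref{egorov} and (G1), $J_{\cat}(s)$ is then the sum of $\Theta(m)e(\Phi(m))$ over the solutions of
\begin{equation}\label{relation}
\sum_jm_jv_{s_j}=0,\qquad\text{where}\quad \Phi(m)=\frac1{2N}\sum_{i<j}m_im_jb_{s_j-s_i}.
\end{equation}
We claim that the sum in~\eqref{relation} vanishes on each cluster separately. Suppose that no time lies in $(t,t+L]$, and let $y$ be the partial sum over $s_j\le t$. The unstable component of $A^{-t-\lfloor L/2\rfloor}y$ is $O(\tau^2e^{-\lambda L/2})=o(1)$. So is its stable component, because $-y$ is the partial sum over $s_j>t+L$. This integer vector must be zero, which proves the claim.

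If there are $c$ clusters and one of them contains two distinct times, we obtain at least $c+1$ independent equations for $m$. By (c) and~\eqref{rank}, all such tuples contribute $O(L^k/\tau)$ to $\tau\varphi_{\cat}(X)$. For the remaining tuples the clusters are the blocks, and
\begin{equation}\label{Jcat}
J_{\cat}(s)=\sum_{m\in Z}\Theta(m)e(\Phi(m))+O(\tau^{-\infty})=O(\tau^{-r}).
\end{equation}
By (b), the exceptional ones among them contribute $O(L/\tau)$. By (a), it now suffices to prove that $J_{\cat}(s)-J_E(s)=o(\tau^{-r})$, uniformly over the tuples that are not exceptional.

\textit{Step 4: crossings before the Ehrenfest time.} Two blocks $B,B'$ with times $t,t'$ contribute
\[
\frac{b_{t'-t}}{2N}\sum_{i\in B,\ j\in B'}\operatorname{sgn}(j-i)\,m_im_j
\]
to $\Phi$. If they do not cross, one of them has no element of the other between its first and last elements, and this expression vanishes on $Z$. If $s$ is admissible and not exceptional, every crossing pair has $|t'-t|<E-L$, so $b_{t'-t}/N=O(\tau^{-10})$. Thus $\Phi(m)=O(\tau^{-6})$ for $m\in Z$ with all $|m_j|\le\tau^2$. It follows that $J_{\cat}(s)=I(s)+o(\tau^{-r})$.

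\textit{Step 5: crossings after the Ehrenfest time.} Let $s$ be neither admissible nor exceptional. Then there is a crossing $i_1<j_1<i_2<j_2$ of two blocks whose times differ by some $t>E+L$. For large $N$ we have $|b_t|\ge N$, and~\eqref{term} forces $\tau\ge\ell^{0.99}$. Put $D=\lfloor\ell^{0.9}\rfloor$. The lattice $Z$ is invariant under the shifts
\[
(m_{i_1},m_{j_1},m_{i_2},m_{j_2})\mapsto(m_{i_1}+x,\ m_{j_1}+y,\ m_{i_2}-x,\ m_{j_2}-y),\qquad 1\le x,y\le D.
\]
Such a shift multiplies $\Theta(m)$ by a phase linear in $x,y$, up to an error $O(\Lambda(m)D/\tau)$. It adds to $\Phi(m)$ the term $\pm b_txy/N$ and terms linear in $x,y$. We average~\eqref{Jcat} over the shifts and sum the geometric series in $y$. This gives
\begin{equation}\label{bilinear}
\tau^r|J_{\cat}(s)|\ll o(1)+\sup_{\beta\in\R}\frac1{D^2}\sum_{x=1}^D\min\bigl(D,\ \|xb_t/N+\beta\|^{-1}\bigr).
\end{equation}
By Dirichlet's theorem there are coprime integers $d,d'$ with $1\le d\le\ell^{7/4}$ and $|db_t/N-d'|<\ell^{-7/4}$. Condition (G2) implies $d>\ell^{1/8}$. As $x$ runs through $d$ consecutive integers, the points $xb_t/N+\beta$ lie within $1/d$ of the $d$ distinct points of a translate of $d^{-1}\Z/\Z$. Such a range therefore contributes $O(D+d\log d)$ to the sum. The last term in~\eqref{bilinear} is thus
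\[
O\bigl(D^{-2}(D/d+1)(D+d\log d)\bigr)=o(1),
\]
since $\ell^{1/8}<d\le\ell^{1.75}$ and $D^2\sim\ell^{1.8}$. This completes the proof.
\end{proof}

\subsection{Ideal Leads}

\begin{proposition}\label{pr:sharp}
Let $X$ be a fixed nonempty word in $p^1$, $p^2$ and finitely many operators $S(z_j)$, $S(z_j)^\dagger$, where $|z_j|=1-\eta/\tau$. Then $\tau\varphi_{\cat}(X)-\tau\varphi_E(X)\to0$. Furthermore, for $|z|=1-\eta/\tau$,
\begin{equation}\label{localweyl}
\varphi_{\cat}(\kappa(zU))\to1,\qquad \tau\varphi_{\cat}(K(z))\to1.
\end{equation}
\end{proposition}
\begin{proof}
Write $\|Y\|_h=(\tau\varphi(|Y|^h))^{1/h}$. All the estimates below hold in both systems. Fix real bumps $\psi_a$ that equal $1$ on a neighbourhood of $I_a$ of width $1/\tau$. For a filter $F$ put $Y=\psi_a(g)F(u)\psi_{a'}(g)$. After merging adjacent bumps, the trace of $(Y^\dagger Y)^h$ contains $2h$ bumps. Proposition~\ref{pr:smooth} gives
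\begin{equation}\label{growth}
\limsup\|Y\|_{2h}\le Ch,\qquad\text{and hence}\quad \limsup\|K(z_j)\|_{2h}\le 4Ch .
\end{equation}

We first treat words in the $p^a$, $K(z_j)$ and $K(z_j)^\dagger$. These are sums of products of $k$ factors of the form $p^aF(u)p^{a'}$. Choose bumps $0\le\chi_a\le1$, supported where $\psi_a=1$, for which $\limsup\|p^a-\chi_a(g)\|_{2k}$ is as small as we please. We have
\[
p^aFp^{a'}-\chi_aF\chi_{a'}=(p^a-\chi_a)Yp^{a'}+\chi_aY(p^{a'}-\chi_{a'}).
\]
By H\"older's inequality this is small in $\|\cdot\|_k$, while both terms on the left are bounded in that norm. The comparison for such words now follows from proposition~\ref{pr:smooth}. It includes the second limit in~\eqref{localweyl}, since $\tau\varphi_E(K(z))=1$. The first limit follows from lemma~\ref{le:trace}.

Next let $K$ stand for any $K(z_j)$ or its adjoint. The operators $e^{-xK}$, $x\ge0$, are contractions. By Taylor's formula with integral remainder, $e^{-xK}$ differs from its Taylor polynomial of degree $h-1$ by at most $x^h\|K\|_{2h}^h/h!$ in $\|\cdot\|_2$. By~\eqref{growth}, there is $x_*>0$ such that, for $x\le x_*$, the upper limit of this error tends to zero as $h\to\infty$.

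Consider a product $X_1\dotsm X_k$ of such exponentials and of projections $p^a$. Replace its factors by polynomials $Y_1,Y_2,\dotsc$, from left to right. The $j$-th replacement changes $\tau\varphi$ by at most $\|Y_1\dotsm Y_{j-1}\|_2\|X_j-Y_j\|_2$. This is made small by choosing the degree of $Y_j$ after the previous degrees. So the comparison holds for these products. By the semigroup property it holds for all $x\ge0$. Finally, we insert
\[
S(z)=1-2\int_0^\infty e^{-x}e^{-xK(z)}\,dx
\]
and apply dominated convergence.
\end{proof}

\section{Real Energies}\label{se:real}
For $|z|<1$ define
\[
Q(z)=\frac{1-S(z)^\dagger S(z)}{1-|z|^2}.
\]
In finite dimension, the Cauchy-Riemann equations show that its radial limit at $e^{i\theta}$ is the Wigner-Smith matrix. The next lemma passes to the unit circle without any information on narrow resonances.

\begin{lemma}\label{le:real}
Let $U$ be any $N\times N$ unitary matrix and $P$ an orthogonal projection of rank $n=N/\tau$. Let $|z|=1$ and $0<\delta<1/2$. Suppose that at $z_\delta=(1-\delta/\tau)z$ we have
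\begin{equation}\label{hyp}
\re\tr\kappa(z_\delta U)<2N,\qquad \re\tr K(z_\delta)<2n .
\end{equation}
Put $z'=(1-\delta^5/\tau)z$. Then each of $S(z)-S(z')$ and $(Q(z)-Q(z'))/\tau$ is the sum of a matrix of rank at most $C\delta n$ and a matrix of norm at most $C\delta$. The constant $C$ is absolute.
\end{lemma}
\begin{proof}
The hypothesis is open in $z$ and the conclusion is closed, so we may assume that $z^{-1}$ is not an eigenvalue of $U$. Let $u_j$ be the eigenvalues of $U$, and let $\phi_j$ be the images under $P$ of an orthonormal basis of eigenvectors. With $R=(1+K)^{-1}$, equation~\eqref{cayley} gives $S=1-2R$ and $Q=R^\dagger YR$, where $\|R\|\le1$ and
\[
K(z)=\sum_j\kappa(zu_j)\,\phi_j\phi_j^\dagger,\qquad Y(z)=\sum_j\frac{4\,\phi_j\phi_j^\dagger}{|1-zu_j|^2}.
\]
Put $d_j=\tau|1-zu_j|$. For $\rho=1-\eta/\tau$ we have
\begin{equation}\label{dist}
\tau^2|1-\rho zu_j|^2=\eta^2+\rho d_j^2 .
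\end{equation}
Hence $\re\kappa(z_\delta u_j)\ge\delta\tau/(\delta^2+d_j^2)$, and~\eqref{hyp} yields
\[
\#\{j:d_j\le\delta\}\le4\delta n,\qquad \sum_{d_j>\delta}\frac{\tau|\phi_j|^2}{d_j^2}\le\frac{4n}{\delta}.
\]

We discard the terms with $d_j\le\delta$, which have rank at most $4\delta n$. For the other terms we use~\eqref{dist} with $\eta=\delta^5$. The coefficients of $\phi_j\phi_j^\dagger$ in $K(z)-K(z')$ and in $(Y(z)-Y(z'))/\tau$ are $O(\delta^5\tau/d_j^2)$. Those in $Y(z)/\tau$ and $Y(z')/\tau$ are $O(\tau/d_j^2)$. The corresponding trace norms are $O(\delta^4n)$ and $O(n/\delta)$.

A matrix of trace norm $bn$ has at most $\delta n$ singular values above $b/\delta$. Up to matrices of rank $O(\delta n)$, the two differences therefore have norm $O(\delta^3)$, while $Y(z)/\tau$ and $Y(z')/\tau$ have norm $O(\delta^{-2})$. The lemma follows from the identity $R(z)-R(z')=R(z)(K(z')-K(z))R(z')$ and the formulae for $S$ and $Q$.
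\end{proof}

By~\eqref{localweyl}, the cat map satisfies~\eqref{hyp} for fixed $\delta$ and large $N$. Consider also the Haar unitary matrices of dimension $hN$ from \S\ref{se:results}, with $N$ fixed and $h\to\infty$. By Voiculescu's theorem~\cite{Voi91}, the normalized trace of any word in $U$, $U^\dagger$, $P_1$, $P_2$ converges in probability to its value under $\varphi_0$. This extends to the norm convergent series $S(z)$ and $\kappa(zU)$, $|z|<1$. In particular, \eqref{hyp} holds for these matrices with probability tending to one.

\begin{proof}[Proof of theorem~\ref{th:corr}]
Fix $\delta$, and multiply all the $w_j$ and $z_j$ by $\rho=1-\delta^5/\tau$. By lemma~\ref{le:real}, this changes $\mathcal C$ by $O(\delta)$ for the cat map. It changes the Haar average by $O(\delta)$ for large $h$. The modified Haar average tends to $\mathcal C_0$. Since $\delta$ is arbitrary, $\mathcal C_{\CUE}$ exists, and $\mathcal C_{\CUE}=\mathcal C_0+O(\delta)$ uniformly in $N$.

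By proposition~\ref{pr:sharp}, the modified correlation function of the cat map is $\mathcal C_E+o(1)$. We evaluate it by~\eqref{exact}, with $\zeta=\rho^{2k}e^{i\Omega/\tau}$. Writing $\beta=1+2k\delta^5-i\Omega$, we obtain
\[
\mathcal C=\Delta\int_0^\alpha e^{-\beta x}\,dx+e^{-\alpha\beta}\,\mathcal C_{\CUE}+O(\delta)+o(1).
\]
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:trans}]
Take $x_j=y_j=0$, $a_j=2$ and $a'_j=1$. Then $\mathcal C=n^{-1}\tr(\mathsf t^\dagger\mathsf t)^k$ and $\Delta\to\xi$. If $V$ is a unitary matrix acting only on the range of $P$, replacing $U$ with $VU$ replaces $S$ with $VS$. Hence $S(e^{i\theta})$ belongs to the CUE when $U$ does, and $\mathcal C_{\CUE}=\mathcal T_k(n_1n_2/n^2)$ by~\eqref{catalan}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:delay}]
Keep $\rho=1-\delta^5/\tau$ and put $z'=\rho e^{i\theta}$. By lemma~\ref{le:real}, the spectral distributions of $Q(e^{i\theta})/\tau$ and $Q(z')/\tau$ are at L\'evy distance $O(\delta)$. The second matrix has norm at most $\delta^{-5}$. By proposition~\ref{pr:sharp} and the method of moments, its distribution is at distance $o(1)$ from the distribution $\mu_E$ of $Q(z')/\tau$ under $\tau\varphi_E$.

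Sum~\eqref{exact} over the labels, with all $w_j=z_j=z'$. This gives the moments of $S^\dagger S$, and shows that
\[
\int f\,d\mu_E=\frac1\tau\sum_{t=1}^E\Bigl(1-\frac1\tau\Bigr)^{t-1}f(r_t)+\Bigl(1-\frac1\tau\Bigr)^E\int f(r_E+\rho^{2E}x)\,\mu_0(dx),
\]
where, uniformly in $t$,
\[
r_t=\frac{1-\rho^{2t}}{\tau(1-\rho^2)}=\frac{1-e^{-2\delta^5t/\tau}}{2\delta^5}+o(1).
\]
Lemma~\ref{le:real} for Haar matrices, together with lemma~\ref{le:cue}, shows that $\mu_0$ is at L\'evy distance $O(\delta)+o(1)$ from $\mu_{\mathrm L}$. We conclude by letting $N\to\infty$ and then $\delta\to0$.
\end{proof}

\appendix
\section{The Density of Good Dimensions}
We prove proposition~\ref{pr:good}. It suffices to consider $X<N\le2X$. Put $\mathcal L=\log X$; in this appendix $p$ denotes a prime.

The number of sums that occur in (G1) is $\exp(O(\log^3\mathcal L))$. A nonzero sum has a nonzero coordinate $y$, which has $O(\mathcal L^{3/2})$ prime factors. The number of divisors of $y$ up to $2X$ is at most
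\[
\sum_{d\mid y}\Bigl(\frac{2X}d\Bigr)^{1/2}\le(2X)^{1/2}\prod_{p\mid y}(1-p^{-1/2})^{-1}\le X^{1/2}\exp\bigl(O(\mathcal L^{3/4})\bigr).
\]
Thus (G1) fails for at most $X^{1/2+o(1)}$ values of $N$.

For (G2) we use the equidistribution estimate of Matom\"aki \textit{et al}~\cite[\S1.3]{MRSTT22}. Let $\epsilon,B>0$ and $Y\ge2$, let $y$ be real with $|y|\le\exp(\log^{3/2-\epsilon}Y)$, and let $f$ be smooth and $1$-periodic. Then
\begin{equation}\label{mrstt}
\sum_{Y\le p\le2Y}f(y/p)=\int_Y^{2Y}f(y/x)\frac{dx}{\log x}+O_{\epsilon,B}\bigl(\|f\|_{C^3}\,Y\log^{-B}Y\bigr).
\end{equation}

Choose $0<\epsilon<1/10$ with $(1-\epsilon)(3/2-\epsilon)>\gamma$, and put $Y_0=\exp(\mathcal L^{1-\epsilon})$. The sum of $\log N$ over those $N$ with no prime factor above $2Y_0$ is at most
\[
\sum_{p\le2Y_0}\frac{2X\log p}{p-1}=O(X\mathcal L^{1-\epsilon}).
\]
Hence all but $o(X)$ of the $N$ have the form $hp$, with $Y<p\le2Y$ and $Y=X/h\ge Y_0$.

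Fix $h$, and fix $d\ll\mathcal L^{1/8}$ and $t\ll\mathcal L^\gamma$ with $|b_t|\ge X$. The number $y=db_t/h$ satisfies $|y|\ge Y$ and lies in the range of~\eqref{mrstt}. Take $0\le f\le1$ equal to $1$ within $\mathcal L^{-7/4}$ of $\Z$, supported within twice that distance, and with $\|f\|_{C^3}=O(\mathcal L^6)$. Since $|y|\ge Y$, the substitution $x\mapsto y/x$ bounds the integral in~\eqref{mrstt} by $O(\mathcal L^{-7/4}Y/\log Y)$. For large $B$ the error term obeys the same bound.

There are $O(\mathcal L^{1/8+3/2})$ pairs $(d,t)$. Therefore (G2) fails at $N=hp$ for at most $O(\mathcal L^{-1/8}Y/\log Y)$ primes $p$. The case $h=1$ proves the statement about primes. Summing over $h\le X$ gives $O(X\mathcal L^{\epsilon-1/8})=o(X)$, which proves the statement about integers. \qed

\section{The Delay Times of a Haar Unitary Matrix}
We need the law of~\cite{BFB97} for the scattering matrix~\eqref{Sdef}. We derive it by Hua's method of integration~\cite{Hua63}.

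\begin{lemma}\label{le:cue}
Let $U$ be Haar distributed, and let $N,n\to\infty$ with $\tau=N/n$ fixed. With probability tending to one, the spectral distribution of $Q(e^{i\theta})/\tau$ is within L\'evy distance $\epsilon(\tau)$ of $\mu_{\mathrm L}$, where $\epsilon(\tau)\to0$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
The Hermitian matrix $M=-i\kappa(e^{i\theta}U)$ has density proportional to $|\det(1+iM)|^{-2N}$. Split it into blocks of sizes $n$ and $N-n$. In the notation of the proof of lemma~\ref{le:real}, we have $K=iM_{11}$ and $Y=P(1+M^2)P$. Hence
\[
Q=1+Z^\dagger Z,\qquad Z=M_{21}(1+iM_{11})^{-1}.
\]
The Schur complement of $1+iM_{11}$ in $1+iM$ has Hermitian part $1+ZZ^\dagger$. Its anti-Hermitian part is a translate of $iM_{22}$. We translate $M_{22}$ and substitute $(1+ZZ^\dagger)^{1/2}M'(1+ZZ^\dagger)^{1/2}$ for it; the Jacobian is $\det(1+ZZ^\dagger)^{N-n}$. Integrating over $M'$ and $M_{11}$ shows that $Z$ has density proportional to $\det(1+Z^\dagger Z)^{-N-n}$.

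Let $G_1$ and $G_2$ be independent standard complex Gaussian matrices of sizes $(N-n)\times n$ and $2n\times n$, and put $H=G_2^\dagger G_2$. The density of $G_1H^{-1/2}$ at $Z$ is proportional to
\[
\int_{H>0}(\det H)^{N}e^{-\tr H(1+Z^\dagger Z)}\,dH\ \propto\ \det(1+Z^\dagger Z)^{-N-n}.
\]
Thus $Q/\tau$ has the same law as
\[
\tau^{-1}+(H/n)^{-1/2}\,\bigl(G_1^\dagger G_1/N\bigr)\,(H/n)^{-1/2}.
\]
With probability tending to one, the middle factor is $1+O(\tau^{-1/2})$ in norm. The spectral distribution of $H/n$ tends to the Mar\v{c}enko-Pastur law~\cite{MP67} with density $\sqrt{(x_+-x)(x-x_-)}/(2\pi x)$. Since $x_+x_-=1$, its image under $x\mapsto1/x$ is $\mu_{\mathrm L}$.
\end{proof}

\end{document}
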